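\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\mathcal{P}_{n,d}}
\newcommand{\Hd}{\mathcal{H}_{n,d}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hm}{^{\mathsf h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vC}{\textsf{C}}
\newcommand{\vL}{\textsf{L}}
\newcommand{\vR}{\textsf{R}}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bv}{\mathbf v}

\title{Plantinga-Vegter algorithm needs $\Theta(d^{\,n-1/2})$ cubes on average}
\author{Claude}
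\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the expected number of cubes that the Plantinga-Vegter algorithm produces for a random hypersurface of degree $d$ in $[-a,a]^n$. Fix $n\ge2$ and take any of the measures considered by Cucker, Erg\"ur and Tonelli-Cueto. Up to the common factor $\ln(2+a)$, this number is $\Theta(d^n)$ with the interval approximations of Burr, Gao and Tsigaridas. It is $\Theta(d^{n-1/2})$ with new approximations, and no others do better. Rescaling the equation lowers it to $\Theta(d^{n/2})$, and no other rescaling does better. For plane curves these orders are $d^2$, $d^{3/2}$ and $d$, whereas the best previous bound was $O(d^3\ln^{3/2}d)$. We also obtain sharp smoothed estimates. For plane curves, Gaussian perturbations of size $\sigma$ and the approximations of Burr, Gao and Tsigaridas, the order is $d^2+d^{3/4}\sigma^{-1/2}$.
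\end{abstract}

\section{Introduction}

The algorithm of Plantinga and Vegter~\cite{PV}, from 2004, meshes an implicit curve or surface. It subdivides a region until interval arithmetic certifies that the zero set is simple in every cube. Burr, Gao and Tsigaridas~\cite{BGT17,BGT20} extended the subdivision to $n$ variables and showed that the number of cubes is exponential in the worst case.

Cucker, Erg\"ur and Tonelli-Cueto~\cite{CET19} then proved that it is polynomial on average, for a broad class of random polynomials of degree $d$ which they called dobro. For fixed $n$ and the region $[-a,a]^n$, their bound is $O(a^nd^{(n^2+5n)/2})$ for the interval approximations of~\cite{BGT17}, and $O(a^nd^{(n^2+3n)/2})$ for approximations built on the Weyl norm. Their smoothed bounds carry a further factor $(1+1/\sigma)^{n+1}$. They added a finite-precision analysis in~\cite{CET22a}. In~\cite[Theorem~4.34]{CET22b} they replaced the Weyl norm by the $L_\infty$-norm and reached
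\[
O\big(a^n\,d^{3n/2}\ln^{(n+1)/2}(ed)\big),
\]
which is the best average bound we know of. Polynomial bounds for a different random model are due to Tonelli-Cueto and Tsigaridas~\cite{TT}.

These works give no matching lower bounds. The natural benchmark is $d^{n/2}$, the order of the expected Betti numbers in the Gaussian case~\cite{GW14,GW16}. We show that the algorithm cannot reach this benchmark when it is run on the polynomial $f$ itself, whatever the interval approximations. The zero set has area of order $\sqrt d$, and the growth of $f$ forces its gradient to reverse direction within distance of order $1/d$ of that set. The optimal order is therefore $\sqrt d\cdot d^{n-1}$. The benchmark is reached when the algorithm is run on $f/(1+\|x\|^2)^{d/2}$, which has the same zeros and signs.

As in~\cite{CET19}, we obtain upper bounds by playing the tail of a norm against the small-ball estimate of Rudelson and Vershynin~\cite{RV}. The main change is that our norm is local: it sees $f$ only at distances of order $1/\sqrt d$, and its moments do not grow with $d$. It is built from the orthogonal expansion of a form around a point, which Lairez~\cite{Lairez} also uses to bound higher derivatives on average. We count cubes scale by scale, in a discrete version of the continuous amortization of Burr, Krahmer and Yap~\cite{BKY}. The smoothed bounds need, in addition, a counting lemma in the spirit of Yomdin's quantitative Sard theory~\cite{YC}.

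\subsection{Notation}

We assume $n\ge2$, $d\ge1$ and $a\ge1$. We write $\Pd$ for the real polynomials of degree at most $d$ in $n$ variables, $\Hd$ for the real forms of degree $d$ in $X_0,\dots,X_n$, and $N=\binom{n+d}{n}$. The homogenization of $f\in\Pd$ is $f\hm\in\Hd$, and its gradient is $\partial f$. The Weyl norm makes the monomials $\binom d\alpha^{1/2}X^\alpha$ orthonormal, and $\|f\|:=\|f\hm\|$. It is orthogonally invariant and satisfies $|F(z)|\le\|F\|\|z\|^d$ for $F\in\Hd$ and $z\in\mathbb C^{n+1}$~\cite[Chapter~16]{BC}. We put
\[
\nu(x):=\sqrt{1+\|x\|^2},\qquad \phi(x):=\frac{(1,x)}{\nu(x)}\in\Sp^n,\qquad \tilde f:=\frac f{\nu^d}=f\hm\circ\phi ,
\]
so that
\begin{equation}\label{eq:grad}
\nu(x)^{-d}\,\partial f(x)=\partial\tilde f(x)+d\,\tilde f(x)\,x/\nu(x)^2 .
\end{equation}
A cube $J$ has midpoint $m(J)$ and width $w(J)$. In Sections~\ref{sec:geom}--\ref{sec:prob}, $C\ge1$ denotes a quantity bounded by a fixed power of $n$, which may change at each occurrence. Thus $C^n=n^{O(n)}$.

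\subsection{Outline}

Section~\ref{sec:pv} describes three implementations of the algorithm, and Section~\ref{sec:main} states our results on them. Section~\ref{sec:geom} introduces the local norm and the interval approximations it yields. Sections~\ref{sec:rej} and~\ref{sec:adapt} contain the deterministic analysis. The upper bounds are proved in Section~\ref{sec:prob} and the lower bounds in Section~\ref{sec:lower}.

\section{The PV Algorithm}\label{sec:pv}

The input is a $C^1$ function $\psi:\R^n\to\R$ and the cube $[-a,a]^n$. The algorithm keeps splitting cubes into $2^n$ equal parts until each cube $J$ is known to satisfy
\[
C_\psi(J):\qquad 0\notin\psi(J)\quad\text{or}\quad 0\notin\langle\partial\psi(J),\partial\psi(J)\rangle .
\]
We call the cubes obtainable by repeated splitting \emph{dyadic}. The condition is verified with interval approximations, that is, with boxes enclosing the ranges of $h\psi$ and $h'\partial\psi$ for some positive functions $h,h'$. By an \emph{implementation} we mean any rule that accepts or rejects each cube, and accepts $J$ only if $C_\psi(J)$ holds.

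As in~\cite{BGT17,CET19}, the \emph{cost} is the number of cubes in the final subdivision. It equals $1+(2^n-1)k$, where $k$ is the number of cubes that get split. If $C_\psi(J)$ is false for a dyadic cube $J$, then it is false for every cube containing $J$, so every implementation splits $J$.

We analyze three implementations for $f\in\Pd$.
\begin{itemize}
\item[\vC] \emph{Centered forms}~\cite{BGT17,BGT20}. Here $\psi=f$. The centered form of a polynomial $P$ on a cube with midpoint $m$ and width $w$ is
\[
P(m)+\Big(\sum_{\beta\ne0}\frac{|\partial^\beta P(m)|}{\beta!}\Big(\frac w2\Big)^{|\beta|}\Big)[-1,1].
\]
We accept $J$ if $0$ lies outside the centered form of $f$ on $J$, or outside that of $G(X,Y):=\langle\partial f(X),\partial f(Y)\rangle$ on $J\times J$.
\item[\vL] \emph{Local forms}. Here $\psi=f$, with the approximations~\eqref{eq:box0} and~\eqref{eq:box2} below.
\item[\vR] \emph{Rescaled equation}. Here $\psi=\tilde f$, with the approximations~\eqref{eq:box0} and~\eqref{eq:box1}.
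\end{itemize}
All three are unaffected by multiplying $f$ by a positive number. We attach to them the exponents
\[
E:=n\ \text{ for \vC},\qquad E:=n-\tfrac12\ \text{ for \vL},\qquad E:=\tfrac n2\ \text{ for \vR}.
\]

\section{Main result}\label{sec:main}

\subsection{Randomness Model}

\begin{defi}[\cite{CET19}]
A random $g\in\Pd$ is \emph{dobro} with parameters $K$ and $\rho$ if $g\hm=\sum_{|\alpha|=d}\binom d\alpha^{1/2}c_\alpha X^\alpha$, where the $c_\alpha$ are independent and centered, and satisfy
\[
(\E|c_\alpha|^p)^{1/p}\le K\sqrt p\quad(p\ge1),\qquad \PP(|c_\alpha-u|\le\eps)\le\rho\eps\quad(u\in\R,\ \eps>0).
\]
It is \emph{KSS} if the $c_\alpha$ are standard Gaussian, in which case we take $K=1$.
\end{defi}

Markov's inequality gives $K\rho\ge1/4$. Moreover, $g/K$ is dobro with parameters $1$ and $K\rho$.

\subsection{Average and Smoothed Complexity}

\begin{theo}\label{thm:avg}
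Let $g\in\Pd$ be dobro with parameters $K$ and $\rho$. The expected cost of each of \vC, \vL\ and \vR\ on $g$ is at most
\[
n^{O(n)}(K\rho)^n\,d^E\ln(2+a).
\]
\end{theo}

The dependence on $d$ and $a$ is optimal for every dobro distribution.

\begin{theo}\label{thm:low}
There are $c,d_0>0$, depending only on $n$ and $K\rho$, such that for $d\ge d_0$ and every dobro $g\in\Pd$ with parameters $K$ and $\rho$ the expected cost is at least
\begin{enumerate}
\item[(i)] $c\,d^n\ln(2+a)$ for \vC;
\item[(ii)] $c\,d^{n-1/2}\ln(2+a)$ for every implementation with $\psi=g$;
\item[(iii)] $c\,d^{n/2}\ln(2+a)$ for every implementation with $\psi=hg$, where $h$ is any positive $C^1$ function, possibly depending on $g$.
\end{enumerate}
\end{theo}

For the smoothed analysis we define, for $\lambda\ge2$,
\[
\Phi(\lambda):=\begin{cases}\lambda^{1/2}&n=2,\\ \lambda\ln\lambda&n=3,\\ \lambda^{n-2}&n\ge4.\end{cases}
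\]

\begin{theo}\label{thm:smooth}
Let $0\neq f\in\Pd$ and $\sigma>0$, and let $g$ be dobro with parameters $K$ and $\rho$. The expected cost of each of \vC, \vL\ and \vR\ on $q_\sigma:=f+\sigma\|f\|g$ is at most
\[
n^{O(n)}(K\rho)^n\,d^E\ln(2+a)\;\Phi\Big(2+\frac1{K\sigma}\Big).
\]
\end{theo}

The next result shows that $\Phi$ cannot be improved. It also gives the joint behavior in $d$ and $\sigma$ on the cube $[-1,1]^n$. Let
\[
S:=\begin{cases}d^{3/4}\sigma^{-1/2}&n=2,\\ d^{3/4}\sigma^{-1}\ln(2+d^{-3/4}\sigma^{-1})&n=3,\\ \sigma^{2-n}&n\ge4.\end{cases}
\]

\begin{theo}\label{thm:joint}
Fix $n$. Let $a=1$, $d\ge d_0(n)$ and $\sigma>0$, and let $g$ be KSS. For \vC\ and \vR, the supremum over $f\ne0$ of the expected cost on $q_\sigma$ is
\[
\Theta\big(d^E+S\big).
\]
For \vL\ it is $\Omega(d^E+S)$ and $O\big(d^E\ln^2(2+d^{-n/4}\sigma^{-1})+S\big)$.
\end{theo}

Implementation \vC\ is the one for which~\cite{CET19} proves $O(d^7)$ and $O(d^7(1+1/\sigma)^3)$ for plane curves. The true orders are $d^2$ and $d^2+d^{3/4}\sigma^{-1/2}$. For fixed $n$, a test in \vL\ or \vR\ takes $O(dN)$ arithmetic operations and square roots, which is $d$ times the cost of evaluating $f$. Since $E+1<3n/2$ for both, they improve on~\cite{CET22b} in the total number of operations as well.

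Some questions remain open. We do not close the logarithmic gap for \vL\ in Theorem~\ref{thm:joint}, and we prove that theorem only for $a=1$. As in~\cite{CET19}, arithmetic is exact and discrete coefficient distributions are not covered.

\section{Geometric framework}\label{sec:geom}

\subsection{A local Weyl norm}

\begin{defi}
For $x\in\R^n$, let $A_x$ be the linear map of $\R^{n+1}$ that fixes $\phi(x)$ and multiplies $\phi(x)^\perp$ by $n^{-1/2}$. The \emph{local norm} of $f\in\Pd$ at $x$ is $\|f\|_x:=\|f\hm\circ A_x\|$.
\end{defi}

Choose an orthogonal matrix $O$ with $Oe_0=\phi(x)$, and write $f\hm\circ O=\sum_\alpha\binom d\alpha^{1/2}\gamma_\alpha(f)X^\alpha$. The $\gamma_\alpha$ are orthonormal linear functionals on $\Pd$, and
\begin{equation}\label{eq:loc}
\|f\|_x^2=\sum_\alpha n^{\alpha_0-d}\gamma_\alpha(f)^2,\qquad \sum_\alpha n^{\alpha_0-d}\le(1-1/n)^{-n}\le4 .
\end{equation}
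In particular $\|f\|_x\le\|f\|$.

\begin{prop}\label{prop:chart}
Let $\ell(x):=\nu(x)/(2n\sqrt d)$. The function $u_{f,x}(z):=\tilde f(x+\ell(x)z)$ extends holomorphically to the closed unit polydisc of $\mathbb C^n$, and $|u_{f,x}|\le2\|f\|_x$ there.
\end{prop}

\begin{proof}
Let $y=\phi(x)$, and let a dot denote the standard bilinear product. We have $(1,x+\ell(x)z)/\nu(x)=y+\zeta$, where $\zeta=(0,z)/(2n\sqrt d)$ has norm at most $1/(2\sqrt{nd})$. Write $y+\zeta=(1+y\cdot\zeta)(y+v)$. Then $y\cdot v=0$ and $\|v\|^2\le\|\zeta\|^2/(1-\|\zeta\|)^2\le0.6/(nd)$. For real $z$,
\[
u_{f,x}(z)=\frac{f\hm(y+v)}{(1+v\cdot v)^{d/2}}=\frac{(f\hm\circ A_x)(y+\sqrt n\,v)}{(1+v\cdot v)^{d/2}},
\]
and this formula defines the extension. The numerator has modulus at most $\|f\|_x(1+0.6/d)^{d/2}\le e^{0.3}\|f\|_x$. The denominator has modulus at least $(1-0.3/d)^{d/2}\ge\sqrt{0.7}$.
\end{proof}

Write $u_{f,x}=\sum_\beta u_\beta z^\beta$. We measure the derivatives of $\tilde f$ at $x$ by the seminorms
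\begin{equation}\label{eq:mu}
\mu_k(f,x):=\sum_{|\beta|=k}|u_\beta|\le2n^k\|f\|_x ,
\end{equation}
where the inequality is Cauchy's estimate.

The following almost-orthogonality estimate, of Cotlar--Stein type, is needed only for Theorem~\ref{thm:joint}.

\begin{lem}\label{lem:bessel}
Let $x_1,\dots,x_k\in[-1,1]^n$, with at most $r$ of them in any ball of radius $d^{-1/2}$. Then $\sum_i\|f\|_{x_i}^2\le C_nr\|f\|^2$, where $C_n$ depends only on $n$.
\end{lem}

\begin{proof}
Let $l_i=\R\phi(x_i)$, and let $\theta$ be the angle between $l_i$ and $l_j$. The map $A_{x_j}$ does not increase the angle of a vector $v$ with $l_j$. So either $v$ makes an angle at least $\theta/2$ with $l_j$, or $A_{x_j}v$ does so with $l_i$. It follows that $\|A_{x_i}A_{x_j}\|^2\le1-\frac12\sin^2(\theta/2)$.

The operators $U_iF:=F\circ A_{x_i}$ on $\Hd$ are self-adjoint. The singular value decomposition gives $\|F\circ B\|\le\|B\|^d\|F\|$ for any matrix $B$. Hence $\|U_iU_j\|\le\exp(-c_nd\|x_i-x_j\|^2)$ for some $c_n>0$. By Schur's test, the block matrix $(U_iU_j)$ has norm at most $\max_i\sum_j\|U_iU_j\|\le C_nr$. This is the squared norm of $F\mapsto(U_iF)_i$.
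\end{proof}

\subsection{Interval approximations}

Let $J$ be a cube. Put $m=m(J)$, $\ell=\ell(m)$, $u=u_{f,m}$, $\mu_k=\mu_k(f,m)$ and
\[
t=t(J):=\frac{w(J)}{2\ell}=\frac{n\sqrt d\,w(J)}{\nu(m)},\qquad \Delta:=3\big(\mu_2t^2+\mu_3t^3+4(nt)^4\|f\|_m\big).
\]
In the variable $z$, the cube $J$ is $[-t,t]^n$. For a power series we use the submultiplicative norm $|\sum v_\beta z^\beta|_t:=\sum|v_\beta|t^{|\beta|}$. If $t\le1/(4n)$, then~\eqref{eq:mu} gives $\sum_{k\ge2}k\mu_kt^k\le\Delta$, and so
\begin{equation}\label{eq:taylor}
|u-u(0)|_t\le\mu_1t+\Delta,\qquad t\sum_i|\partial_iu-\partial_iu(0)|_t\le\Delta .
\end{equation}
Also $\nu\ge\nu(m)/2$ on $J$, so $d\|x\|/\nu(x)^2\le\sqrt d/\ell$ there. Together with~\eqref{eq:grad}, this shows that
\begin{align}
\square[\nu^{-d}f](J)&:=\tilde f(m)+(\mu_1t+\Delta)[-1,1],\label{eq:box0}\\
\square[\partial\tilde f](J)&:=\partial\tilde f(m)+\frac{\Delta}{t\ell}[-1,1]^n,\label{eq:box1}\\
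\square[\nu^{-d}\partial f](J)&:=\partial\tilde f(m)+\frac{\Delta+\sqrt d\,t\,(\mu_0+\mu_1t+\Delta)}{t\ell}[-1,1]^n\label{eq:box2}
\end{align}
enclose the ranges on $J$ of the indicated functions. Implementations \vL\ and \vR\ use these boxes when $t\le1/(4n)$, and reject all other cubes.

\begin{remark}
With $y=\phi(m)$ we have $A_mX=n^{-1/2}X+l(X)y$ for a linear form $l$. Hence $f\hm\circ A_m=\sum_jn^{(j-d)/2}\,l^j\,\partial_y^jf\hm/j!$, which Horner's rule computes in $O(ndN)$ operations. Apart from $\|f\|_m$, the boxes only involve derivatives of order at most three at $m$.
\end{remark}

\section{Rejected cubes}\label{sec:rej}

The three implementations behave alike on very small cubes. They differ in the scale at which this behavior begins. Let $\delta:=1/(120n\sqrt d)$.

\begin{prop}\label{prop:rej}
Let $J$ be a rejected cube with $t=t(J)\le1/(4n)$. For \vL\ and \vR\ we have
\begin{equation}\label{eq:near}
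\mu_0\le\mu_1t+\Delta .
\end{equation}
For \vR, and also for \vL\ and \vC\ if $t\le\delta$, we have
\begin{equation}\label{eq:crit}
\mu_0+\mu_1t\le C\Delta .
\end{equation}
\end{prop}

\begin{proof}
Inequality~\eqref{eq:near} says that~\eqref{eq:box0} contains $0$. If $\|v\|_1>3nr$, then any two points of $v+r[-1,1]^n$ have positive inner product. Since $\|\partial\tilde f(m)\|_1=\mu_1/\ell$, rejection by \vR\ implies $\mu_1t\le3n\Delta$. Rejection by \vL\ implies $\mu_1t\le3n\big(\Delta+2\sqrt d\,t(\mu_1t+\Delta)\big)$, which for $t\le\delta$ gives $\mu_1t\le C\Delta$. In both cases~\eqref{eq:crit} follows.

For \vC, write $P(z):=f(m+\ell z)/\nu(m)^d=u(z)\omega(z)$, where $\omega=(1+\vartheta)^{d/2}$ and $\vartheta=(2\ell\,m\cdot z+\ell^2z\cdot z)/\nu(m)^2$. We have $|\vartheta|_{2t}\le2t/\sqrt d$. Hence, for $t\le\delta$,
\[
\eps:=|\omega-1|_{2t}\le(1-2t/\sqrt d)^{-d/2}-1\le4t\sqrt d\le\frac1{30n}.
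\]
Since $k\le2^k$, also $t\sum_i|\partial_i\omega|_t\le\eps$.

The centered form of $f$ contains $0$, that is, $|P(0)|\le|P-P(0)|_t$. By~\eqref{eq:taylor}, this gives $\mu_0\le\mu_1t+\Delta+\eps(\mu_0+\mu_1t+\Delta)$. Therefore $\mu_0\le3(\mu_1t+\Delta)$ and $|u|_t\le4(\mu_1t+\Delta)$.

Next put $v=\partial u(0)$ and write $\partial P=v+W$, so that $W=(\partial u-v)+(\omega-1)\partial u+u\,\partial\omega$. Then $r:=\sum_i|W_i|_t$ satisfies $tr\le\Delta+5\eps(\mu_1t+\Delta)$. The polynomial $\partial P(z)\cdot\partial P(z')-\|v\|^2$ has norm at most $2\|v\|r+r^2$. If $\|v\|>3r$, this is less than $\|v\|^2$, and the centered form of $G$ omits $0$. So $\|v\|\le3r$, and
\[
\mu_1t\le3\sqrt n\big(\Delta+5\eps(\mu_1t+\Delta)\big).
\]
As $15\sqrt n\,\eps\le1/2$, we obtain~\eqref{eq:crit}.
\end{proof}

\section{Adaptive Complexity Analysis}\label{sec:adapt}

A \emph{cell} is a maximal dyadic cube $Q$ with $t(Q)\le1/(8n)$. The cells form a subdivision of $[-a,a]^n$. For $s\in\{1,\frac12,\frac14,\dots\}$, let $\D_s(Q)$ be the set of the $s^{-n}$ dyadic subcubes of $Q$ of width $s\,w(Q)$.

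\begin{lem}\label{lem:cells}
At most $C^nd^{n/2}\ln(2+a)$ dyadic cubes contain a cell. On a cell $Q$ we have $\frac34\le\nu/\nu(m(Q))\le\frac54$, and every $J\in\D_s(Q)$ satisfies $s/C\le t(J)\le s/(6n)$.
\end{lem}

\begin{proof}
Let $B=17n^2\sqrt d$. A cube of width $w$ that strictly contains a cell has $\nu(m)<8n^2\sqrt d\,w$. This forces $w>2/B$, and leaves at most $\min\{2a/w,B\}^n$ dyadic cubes of that width. The widths $w\ge2a/B$ contribute at most $2B^n$ cubes in total, and there are at most $1+\log_2a$ other widths. Every cell is a child of one of these cubes, because $t([-a,a]^n)>1/(8n)$. This proves the first claim.

The bounds on $\nu$ hold because $\nu$ is $1$-Lipschitz. For the same reason, the parent $Q'$ of $Q$ satisfies $1/t(Q)\le2/t(Q')+1\le17n$. The bounds on $t(J)$ follow.
\end{proof}

The next lemma says that a derivative is seldom small where a derivative of the next order is large.

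\begin{lem}\label{lem:count}
Let $f\in\Pd$, let $Q$ be a cell, and put $M=\|f\|_{m(Q)}$. Let $k\in\{1,2,3\}$ and $H,\eta>0$. The proportion of the cubes $J\in\D_s(Q)$ with
\[
\mu_k(f,m(J))\ge H\qquad\text{and}\qquad\mu_{k-1}(f,m(J))\le\eta
\]
is at most $C(s+\eta/H)\ln(2+M/H)$. It is zero if $H>CM$.
\end{lem}

\begin{proof}
Let $u=u_{f,m(Q)}$. Its derivatives of order at most three are bounded by $CM$ on the polydisc of radius $1/2$. In the variable $z$, the midpoints form a grid in $I^n$, where $I=[-\frac1{16},\frac1{16}]$, with spacing at least $s/C$. For each cube being counted there are a partial derivative $v$ of $u$ of order $k-1$ and an index $i$ such that, at its midpoint,
\[
|\partial_iv|\ge H':=H/C\qquad\text{and}\qquad|v|\le C\eta .
\]
This proves the last claim, and we may assume $H'\le CM$.

Fix $v$, $i$ and a grid line in the direction $e_i$, and regard $v$ as a function on $I$. We claim that $\{|v'|\ge H'\}$ is covered by $C\ln(2+M/H)$ intervals on which $|v'|\ge H'/2$. This is clear if $|v'|\ge H'/2$ on all of $I$. Otherwise some $z_0\in I$ has $|v'(z_0)\pm H'|\ge H'/2$ for both signs. Apply Jensen's formula on the discs of radii $1/8$ and $3/8$ around $z_0$. It shows that $v'\pm H'$ has at most $C\ln(2+M/H)$ zeros in $I$, which proves the claim.

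On each of these intervals $v$ is monotone, so $\{|v|\le C\eta\}$ is a subinterval of length at most $C\eta/H$. It contains at most $1+C\eta/(Hs)$ of the $1/s$ grid points of the line. Summing over the at most $n^3$ choices of $(v,i)$ finishes the proof.
\end{proof}

\section{Probabilistic analyses}\label{sec:prob}

In this section $g$ is dobro with parameters $1$ and $\rho\ge1/4$, the polynomial $f\in\Pd$ is fixed, and $q=f+g$. The vector $\bc=(c_\alpha)$ gives the coordinates of $g$ in an orthonormal basis, and its entries have densities bounded by $\rho$. We use two known facts, both with absolute constants.
\begin{enumerate}
\item[(F1)] For every vector $\bb$ and $p\ge1$, we have $(\E|\langle\bb,\bc\rangle|^p)^{1/p}\le C\sqrt p\,\|\bb\|$~\cite[Propositions~2.5.2 and~2.6.1]{V}.
\item[(F2)] If a random vector has independent entries with densities bounded by $\rho$, then its orthogonal projection onto a $k$-dimensional subspace has density bounded by $(C\rho)^k$~\cite[Theorem~1.1]{RV}.
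\end{enumerate}

\subsection{Estimates at a point}

Put $\Pi(\eps,\eps'):=\min\{1,\eps\}\min\{1,\eps'\}^{n-1}$.

\begin{lem}\label{lem:point}
For $x\in\R^n$, $p\ge2$ and $\eps,\eps',T>0$:
\begin{enumerate}
\item[(a)] $(\E\|g\|_x^p)^{1/p}\le C\sqrt p$;
\item[(b)] $\PP(\mu_0(q,x)\le\eps)\le C\rho\eps$, and $\PP(\mu_0(q,x)\le\eps,\ \mu_1(q,x)\le\eps')\le(C\rho)^n\,\Pi(\eps,\eps')$;
\item[(c)] $\PP(\mu_0(q,x)\le\eps,\ \mu_1(g,x)\ge T)\le C\rho\min\{1,\eps\}\,(C\sqrt p/T)^p$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from~\eqref{eq:loc}, (F1) and the triangle inequality in $L^{p/2}$.

Let $y=\phi(x)$ and $u=u_{g,x}$. Then $u(0)=\gamma_{de_0}(g)=\langle\bv,\bc\rangle$ for a unit vector $\bv$. For $e\in\R^n$, let $\xi$ be the orthogonal projection of $(0,e)$ onto $y^\perp$. By the chain rule,
\[
2n\,\partial_eu(0)=d^{-1/2}\partial_\xi g\hm(y)=\sum_{i=1}^n\langle\xi,Oe_i\rangle\,\gamma_{(d-1)e_0+e_i}(g).
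\]
This functional is orthogonal to $u(0)$ and has norm $\|\xi\|\le\|e\|$. If $e\perp x$, then $\xi=(0,e)$. So $u(0)$ and $2n$ times the derivatives along $n-1$ orthonormal vectors in $x^\perp$ are $n$ orthonormal functionals. Applying (F2) to the first of them, to the last $n-1$, or to all of them gives (b).

If $\mu_1(g,x)\ge T$, then one of the $n$ functionals $2n\,\partial_iu(0)=\langle\bb,\bc\rangle$ has modulus at least $2T$. Here $\|\bb\|\le1$ and $\bb\perp\bv$. For $\eps\ge1$, part (c) now follows from (F1). For $\eps<1$, we first partition the indices into two sets $I$ and $I'$ with
\[
\|\bb_I\|\le2\|\bv_{I'}\|\qquad\text{and}\qquad\|\bb_{I'}\|\le2\|\bv_I\| .
\]
If all $v_\alpha^2\le1/2$, choose $I$ greedily so that $1/4\le\|\bv_I\|^2\le3/4$. Otherwise take $I=\{\alpha\}$ with $v_\alpha^2>1/2$, and note that $|b_\alpha v_\alpha|=|\langle\bb_{I'},\bv_{I'}\rangle|\le\|\bv_{I'}\|$.

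One of $|\langle\bb_I,\bc\rangle|$ and $|\langle\bb_{I'},\bc\rangle|$ is at least $T$. By symmetry it suffices to treat the first, and we may assume $\bb_I\ne0$. Conditioning on $\bc_I$ and using (F2) and (F1), we get
\[
\PP\big(\mu_0(q,x)\le\eps,\ |\langle\bb_I,\bc\rangle|\ge T\big)\le\frac{C\rho\eps}{\|\bv_{I'}\|}\Big(\frac{C\sqrt p\,\|\bb_I\|}T\Big)^p\le2C\rho\eps\Big(\frac{C\sqrt p}T\Big)^p.\qedhere
\]
\end{proof}

\subsection{The cost of a cell}

\begin{prop}\label{prop:cell}
Let $Q$ be a cell and $\lambda=\lambda_Q:=2+\max_{x\in Q}\|f\|_x$. On input $q$, the expected number of rejected dyadic cubes in $Q$ is at most $(C\rho)^n(\Phi(\lambda)+D)$, where
\[
D=d^{n/2}\ \text{ for \vC},\qquad D=d^{(n-1)/2}\ln^2\lambda\ \text{ for \vL},\qquad D=0\ \text{ for \vR}.
\]
\end{prop}

\begin{proof}
For $J\in\D_s(Q)$, write $m=m(J)$, $\mu_k=\mu_k(q,m)$ and $b_k=\mu_k(f,m)$. For $k\le3$ we have $b_k\le C\lambda$ and $\mu_k\le b_k+C\|g\|_m$. All sums run over powers of two, with $s\le1\le H$. Since $\Phi(\lambda)/\sqrt\lambda$ is nondecreasing,
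\begin{equation}\label{eq:sumH}
\sum_{H\le C\lambda}\Phi(2H)\ln(2+\lambda/H)\le C^n\Phi(\lambda).
\end{equation}

\emph{Step 1: cubes satisfying~\eqref{eq:crit}.} By Lemma~\ref{lem:cells}, such a cube satisfies
\[
\mu_0+s\mu_1\le C\max\big\{s^2(1+\|g\|_m),\ s^4\lambda,\ s^3b_3,\ s^2b_2\big\}.
\]
We distinguish four cases according to the largest term. We show that each contributes at most $(C\rho)^n\Phi(\lambda)$ cubes in expectation.

\emph{The term $s^2(1+\|g\|_m)$.} Lemma~\ref{lem:point}(a) with $p=(n+1)\ln(e/s)$ gives $\PP(\|g\|_m>T)\le s^{n+1}$ for $T=C\sqrt{\ln(e/s)}$. By Lemma~\ref{lem:point}(b), this case has probability at most $(C\rho)^ns^{n+1}T^n$. Its contribution is at most $(C\rho)^n\sum_ss\ln^{n/2}(e/s)\le(C\rho)^n$.

\emph{The term $s^4\lambda$.} The contribution is at most $(C\rho)^n\sum_ss^{-n}\Pi(s^4\lambda,s^3\lambda)$. For $n=2$ the sum is at most $\sum_ss^{-2}\min\{1,s^4\lambda\}\le C\sqrt\lambda$. For $n\ge3$ it is at most $\sum_ss^{-n}\min\{1,s^3\lambda\}^n\le C\lambda^{n/3}\le C\Phi(\lambda)$.

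\emph{The term $s^3b_3$.} Here $b_3\ge1$ and $b_2\le sb_3$, and these conditions are not random. By Lemma~\ref{lem:count}, the cubes that satisfy them and have $H\le b_3<2H$ form a proportion at most $Cs\ln(2+\lambda/H)$ of $\D_s(Q)$. For each of these cubes, the probability is at most $(C\rho)^n\min\{1,s^2H\}^n$. Now
\[
\sum_ss^{1-n}\min\{1,s^2H\}^n\le CH^{(n-1)/2}\le C\Phi(2H),
\]
and~\eqref{eq:sumH} applies.

\emph{The term $s^2b_2$.} Here $b_2\ge1$. If $H\le b_2<2H$, then $\mu_0\le C_1s^2H$ and $\mu_1\le C_1sH$ for some $1\le C_1\le C$. Put $\eta=C_1\max\{1,sH\}$. Group the cubes with $H\le b_2<2H$ by the least power of two $T\ge2$ with $b_1\le T\eta$. By Lemma~\ref{lem:count}, each group forms a proportion at most $CT\max\{s,1/H\}\ln(2+\lambda/H)$ of $\D_s(Q)$.

If $T\ge4$, then the event in question forces $\mu_1(g,m)\ge b_1-\mu_1\ge T/4$. By parts (b) and (c) of Lemma~\ref{lem:point}, with $p=4(n-1)$, its probability is at most
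\[
(C\rho)^n\min\{1,s^2H\}\,\min\big\{1,\ sH,\ T^{-4}\big\}^{n-1}\le(C\rho)^n\min\{1,s^2H\}\min\{1,sH\}^{n-3/2}\,T^{-2}.
\]
For $T=2$ the last bound follows from (b) alone. After summing over $T$, it remains to estimate
\[
\sum_ss^{-n}\max\{s,1/H\}\min\{1,s^2H\}\min\{1,sH\}^{n-3/2}.
\]
The summand is $s^{1/2}H^{n-3/2}$ for $s\le1/H$, it is $s^{3-n}H$ for $1/H\le s\le H^{-1/2}$, and it is $s^{1-n}$ for $s\ge H^{-1/2}$. The three ranges contribute at most $CH^{n-2}$, $C\Phi(2H)$ and $CH^{(n-1)/2}$, respectively. So the sum is at most $C\Phi(2H)$, and~\eqref{eq:sumH} applies again.

\emph{Step 2: the other rejected cubes.} By Proposition~\ref{prop:rej}, there are none for \vR, and for \vC\ and \vL\ they have $s\ge t(J)>\delta$. At most $2\delta^{-n}$ cubes have $s>\delta$, which settles \vC. For \vL, inequality~\eqref{eq:near} gives
\[
\mu_0\le C\max\big\{s,\ s^4\|g\|_m,\ s^4\lambda,\ s\mu_1,\ s^2\mu_2,\ s^3\mu_3\big\}.
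\]
If one of the first two terms is the largest, then $\mu_0\le Cs$ or $\|g\|_m\ge1/s$. This has probability at most $C\rho s$.

If $s^k\mu_k$ is the largest, then $\mu_k\ge1$ and $\mu_{k-1}\le Cs\mu_k$. Apply Lemma~\ref{lem:count} to $q$ for each range $H\le\mu_k<2H$, and sum over $H$. These cubes form a proportion at most $Cs\ln^2(2+\|q\|_{m(Q)})$ of $\D_s(Q)$, whose expectation is at most $Cs\ln^2\lambda$. The cases so far contribute at most
\[
C\rho\ln^2\lambda\sum_{s>\delta}s^{1-n}\le C^n\rho\,d^{(n-1)/2}\ln^2\lambda .
\]

Finally, the term $s^4\lambda$ contributes at most $C\rho\sum_{s>\delta}s^{-n}\min\{1,s^4\lambda\}$. For $n=2$ the sum is at most $C\sqrt\lambda$. For $n\ge3$, the summands with $s^3\lambda\le1$ are at most $s^{1-n}$, and the others add up to at most $2\lambda^{n/3}\le C\Phi(\lambda)$.
\end{proof}

\subsection{Average and Smoothed Complexity Analysis}

\begin{proof}[Proof of Theorems~\ref{thm:avg} and~\ref{thm:smooth}]
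Every dyadic cube contains a cell or lies in one. So the expected cost is bounded by Lemma~\ref{lem:cells} and Proposition~\ref{prop:cell}. For Theorem~\ref{thm:avg}, apply them to $0+g/K$, for which $\lambda_Q=2$. For Theorem~\ref{thm:smooth}, apply them to $q_\sigma/(K\sigma\|f\|)$, for which $\lambda_Q\le2+1/(K\sigma)$, and use $\ln^2\lambda\le C\Phi(\lambda)$.
\end{proof}

\begin{remark}
We have counted all rejected dyadic cubes, and the children of $[-a,a]^n$ are dyadic cubes of $[-2a,2a]^n$. So both theorems also hold for $0<a<1$.
\end{remark}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:joint}]
Implied constants now depend on $n$. Normalize $\|f\|=1/\sigma$, so that $q_\sigma=f+g$. There are $\Theta(d^{n/2})$ cells, each of width $\Theta(d^{-1/2})$. Lemma~\ref{lem:bessel} gives $\sum_Q(\lambda_Q-2)^2=O(\sigma^{-2})$.

For $n\ge4$ this yields $\sum_Q\Phi(\lambda_Q)=O(d^{n/2}+\sigma^{2-n})$. In general it shows that the mean of $\lambda_Q^2$ is $O(\bar\lambda^2)$, where $\bar\lambda=2+d^{-n/4}\sigma^{-1}$. For $\varphi=\ln^2$, and for $\varphi=\Phi$ when $n\le3$, we have $\varphi(\lambda)=O\big(\varphi(\bar\lambda)(1+\lambda^2/\bar\lambda^2)\big)$. Hence $\sum_Q\varphi(\lambda_Q)=O(d^{n/2}\varphi(\bar\lambda))$. Since $d^{n/2}\Phi(\bar\lambda)=O(d^{n/2}+S)$ for $n\le3$, summing Proposition~\ref{prop:cell} over the cells finishes the proof.
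\end{proof}

\section{Lower bounds}\label{sec:lower}

From now on $K=1$, the positive constants $c,C$ depend on $n$ and $\rho$, and $d$ is large in terms of $n$ and $\rho$.

\subsection{Average Complexity}

Consider the dyadic cubes $\Omega_R:=[R/2,R]^n$ with $R=2^{-i}a\ge1$ and $i\ge0$. They have disjoint interiors, and there are at least $c\ln(2+a)$ of them. On $\Omega_R$ we have $R/2\le\|x\|\le\nu(x)\le\sqrt{n+1}\,R$. To prove Theorem~\ref{thm:low}, it suffices to find $c\,d^n$, $c\,d^{n-1/2}$ and $c\,d^{n/2}$ split cubes, respectively, in each $\Omega_R$ on average.

\begin{lem}\label{lem:sign}
For all $\eps,\theta>0$ there are $k$ and $L_1$, depending only on $\eps,\theta,n,\rho$, with the following property. Let $x_1,\dots,x_k\in\Omega_R$ lie on a line at distance at least $\theta R$ from the origin, and be at least $L_1R/\sqrt d$ apart. Then, with probability at least $1-\eps$, $g$ is positive at one of them and negative at another.
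\end{lem}

\begin{proof}
For $i\ne j$, the sine of the angle between $\phi(x_i)$ and $\phi(x_j)$ is at least
\[
\frac{\|x_i\wedge x_j\|}{\nu(x_i)\nu(x_j)}\ge\frac{\theta L_1}{(n+1)\sqrt d}.
\]
So, given $k$, we can choose $L_1$ such that $\langle\phi(x_i),\phi(x_j)\rangle^d\le1/k$. All coordinates are positive and $\E c_\alpha^2\le2$, whence $\E\,\tilde g(x_i)\tilde g(x_j)\le2\langle\phi(x_i),\phi(x_j)\rangle^d$ for all $i,j$. The mean $Y$ of the $\tilde g(x_i)$ therefore has $\E Y^2\le4/k$, and $\PP(|Y|>k^{-1/3})\le4k^{-1/3}$.

If $|Y|\le k^{-1/3}$ and no two values have opposite signs, then at least half of the $|\tilde g(x_i)|$ are at most $2k^{-1/3}$. By Lemma~\ref{lem:point}(b) and Markov's inequality, this has probability at most $Ck^{-1/3}$. Now take $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(i)]
Let $L=16(n+1)$, and let $J\subseteq\Omega_R$ be dyadic of width $w\in[LR/d,2LR/d)$, with midpoint $m$. By Lemma~\ref{lem:point}, with probability at least $1/2$ we have $|\tilde g(m)|\ge c$ and $\|g\|_m\le C$. Assume this, and consider the complex points $x=m+\mathrm i\tau e_1$ with $0\le\tau\le w/2$.

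By Proposition~\ref{prop:chart}, $\tilde g(x)=\tilde g(m)(1+o(1))$ and $\partial\tilde g(x)=O(\sqrt d/R)$, uniformly as $d\to\infty$. Let $G(X,Y)=\partial g(X)\cdot\partial g(Y)$. By~\eqref{eq:grad}, both $g(x)$ and $G(x,m)$ equal a nonzero real constant times $\nu(x)^d(1+o(1))$, where $\nu(x)^2=\nu(m)^2+2\mathrm i\tau m_1-\tau^2$. As $\tau$ runs from $0$ to $w/2$, the argument of $\nu(x)^d$ grows by at least
\[
\frac d2\arctan\frac{wm_1}{\nu(m)^2}\ge\frac d2\arctan\frac8d>\pi .
\]
So each of $\operatorname{Re}g(x)$ and $\operatorname{Re}G(x,m)$ vanishes for some $\tau$.

If the centered form of a real polynomial on a cube omits $0$, then its real part has no zero on the complex polydisc with the same center and half-width. These polydiscs are nested in the same way as the cubes. Hence \vC\ rejects $J$ and all its ancestors, and so splits $J$. There are at least $c\,d^n$ such cubes $J$.
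\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(ii)]
Take $k$ and $L_1$ from Lemma~\ref{lem:sign} with $\eps=1/4$ and $\theta=1/2$. Let $w$ be the dyadic width in $[LR/d,2LR/d)$, for a constant $L$ chosen below. Let $b$ be a multiple of $w$ in $[L_1R/\sqrt d,2L_1R/\sqrt d]$. A \emph{row} consists of $kb/w$ dyadic cubes of width $w$ in $\Omega_R$ that are consecutive in the direction $e_1$. There are at least $c\,(d/L)^{n-1}\sqrt d$ rows with disjoint interiors.

Fix a row and one of its long edges. The edge has length at most $CR/\sqrt d$ and carries at most $C\sqrt d/L$ vertices of cubes, with $C$ independent of $L$. For suitable $\eta,T>0$, also independent of $L$, the following three events hold together with probability at least $1/2$.
\begin{itemize}
\item The polynomial $g$ takes both signs at these vertices. This follows from Lemma~\ref{lem:sign}.
\item At all these vertices, $|\tilde g|\ge\eta L/\sqrt d$. This follows from Lemma~\ref{lem:point}(b) and a union bound.
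\item Along the edge, $\|\partial\tilde g\|\le T\sqrt d/R$. This follows from Proposition~\ref{prop:chart} and Lemma~\ref{lem:point}(a), applied at $O(1)$ points.
\end{itemize}
In that case some cube $J$ of the row has two vertices $x,x'$ on the edge at which $g$ has opposite signs. Consider the second summand of~\eqref{eq:grad} at $x$ and at $x'$. These two vectors have norm at least $c\eta L\sqrt d/R$, and the cosine of their angle is at most $-1/4$. The first summands have norm at most $T\sqrt d/R$. So $\langle\partial g(x),\partial g(x')\rangle<0$ once $L$ is large enough.

By continuity, $0\in g(J)$ and $0\in\langle\partial g(J),\partial g(J)\rangle$. Thus each row contains a split cube with probability at least $1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}(iii)]
Suppose that $C_\psi(J)$ holds and that $\psi$ has a zero in $J$. Then any two gradients of $\psi$ on $J$ have positive inner product. Let $v_0$ be the point of least norm in the convex hull of the normalized gradients. By Carath\'eodory's theorem, $\|v_0\|^2\ge1/(n+1)$. By minimality, every normalized gradient has inner product at least $\|v_0\|^2$ with $v_0$. So $\psi$ increases on $J$ along every unit vector at distance less than $(n+1)^{-1/2}$ from $v_0/\|v_0\|$.

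Fix a finite set of unit vectors that meets every open cap of this radius and avoids $\pm e_1$. Let $J\subseteq\Omega_R$ be dyadic of width $w\in[LR/\sqrt d,2LR/\sqrt d)$, with midpoint $m$. Rotate the set so that $e_1$ goes to $m/\|m\|$, and call the result $\mathcal V$. The lines $m+\R v$ with $v\in\mathcal V$ are at distance at least $cR$ from the origin.

By Lemma~\ref{lem:sign}, if $L$ is a large enough constant, then with probability at least $1/2$ the polynomial $g$ takes both signs on each of the segments from $m$ to $m\pm\frac w2v$, $v\in\mathcal V$. In that case $\psi=hg$ has a zero in $J$ and increases along no $v\in\mathcal V$. So $C_\psi(J)$ is false. There are at least $c\,d^{n/2}$ such cubes $J$.
\end{proof}

\subsection{Smoothed Complexity}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:joint}]
Suppose first that $f$ is KSS and independent of $g$. Then the law of $q_\sigma$ is invariant under all isometries of the Weyl norm, so $q_\sigma$ has the same expected cost as a KSS polynomial. By Theorem~\ref{thm:low}, the supremum over $f$ is at least $c\,d^E$. It remains to prove that it is at least $cS$.

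\emph{Step 1: a form with a double hypersurface.} We construct $F\in\Hd$, a set $Z\subseteq\Sp^n$ and numbers $V,W$ with the following properties.
\begin{itemize}
\item On $\Sp^n$, within distance $c/\sqrt d$ of $Z$, we have $F=\chi^2$, where $\chi$ is smooth with second derivatives $O(d)$. On $Z$, the function $\chi$ vanishes and its gradient has norm $\Theta(\sqrt d)$.
\item For $r\le1/\sqrt d$, the $r$-neighborhood of $Z$ has volume at least $cVr$.
\item $\|F\|\le CW$.
\end{itemize}
Let $\theta$ denote the spherical distance to $e_0$. For $n\ge4$, take
\[
F=d\,X_0^{d-2}X_1^2,\qquad Z=\{X_1=0,\ \theta\le1/\sqrt d\},\qquad V=d^{-(n-1)/2},\qquad W=1 .
\]
For $n\le3$, let $k=\lfloor\sqrt d\rfloor$, and let $j\in\{0,1\}$ have the parity of $d$. Take
\[
F|_{\Sp^n}=\cos^j\theta\,\cos^2k\theta,\qquad Z=\{\cos k\theta=0,\ \tfrac\pi6\le\theta\le\tfrac\pi3\},\qquad V=\sqrt d,\qquad W=d^{n/4}.
\]
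This function is a polynomial in $X_0$ of degree $2k+j\le d$ with the parity of $d$, so it does define a form in $\Hd$.

Only the bound on $\|F\|$ in the second case needs proof. Spherical harmonics of different degrees $l$ are orthogonal in $\Hd$. On those of degree $l$, the squared Weyl norm is the mean square on $\Sp^n$ multiplied by
\[
\varkappa_l=\frac{2^d\,\Gamma(\frac{d-l}2+1)\,\Gamma(\frac{d+l+n+1}2)}{d!\,\Gamma(\frac{n+1}2)};
\]
see~\cite[Example~1]{FLL} or~\cite[Section~2]{DL}. Stirling's formula gives $\varkappa_l\le Cd^{n/2}$ for $l\le1$. Since $\varkappa_{l+2}/\varkappa_l=(d+l+n+1)/(d-l)$, the same bound holds for $l\le2k+1$. As $|F|\le1$ on $\Sp^n$, we get $\|F\|\le Cd^{n/4}$.

Put $\Lambda=1/(\sigma\|F\|)\ge c/(\sigma W)$. If $\Lambda$ is bounded by a constant, then $S\le Cd^{n/2}$ and we are done. So assume that $\Lambda$ is large. For an orthogonal matrix $O$, let $f\hm=\Lambda F\circ O$, so that $q:=q_\sigma=f+g$.

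\emph{Step 2: cubes near the double hypersurface.} Let $J$ be dyadic of width $w=t/\sqrt d$, where $L/\Lambda\le t\le\Lambda^{-1/2}$ and $L$ is a large constant. Suppose that $O\phi(x^*)\in Z$ for some $x^*$ with $\|x^*-m(J)\|\le w/4$. We claim that $J$ is split with probability at least $c\Lambda t^2$.

Use the variable $z=\sqrt d\,(x-x^*)$. At $z=0$, the gradient of $\chi\circ O\circ\phi$ is $\kappa e$, with $e$ a unit vector and $\kappa=\Theta(1)$. On the segment $z=\tau e$, $|\tau|\le t/4$, which lies in $J$, we have
\[
\tilde f=\Lambda\kappa^2\tau^2(1+O(t)),\qquad\partial_z\tilde f=2\Lambda\kappa^2\tau\,(e+O(t)).
\]
Let $B=\Lambda\kappa^2t^2/16$, so that $cLt\le B\le C$. The $\gamma_\alpha(g)$ in~\eqref{eq:loc}, taken at $x^*$, are independent standard Gaussians, and $\tilde g(x^*)$ is one of them. Hence, with probability at least $cB$,
\[
-B/2\le\tilde g(x^*)\le-B/4\qquad\text{and}\qquad\|g\|_{x^*}\le C .
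\]
Then Proposition~\ref{prop:chart} gives $\|\partial_z\tilde g\|\le C$ on the segment. So $|\tilde g-\tilde g(x^*)|\le Ct\le B/8$ there, if $L$ is large. It follows that $\tilde q$ is negative at $\tau=0$ and positive at both ends, so it has a zero on each side.

At these two zeros $\tilde f=-\tilde g\ge B/8$, whence $|\tau|\ge ct$. Thus $\|\partial_z\tilde f\|\ge c\Lambda t\ge cL$ there, with directions $e+O(t)$ and $-e+O(t)$. For large $L$ and $\Lambda$, the gradients of $\tilde q$ at the two zeros have negative inner product. At a zero, $\partial q$ is a positive multiple of $\partial\tilde q$. So both $C_q(J)$ and $C_{\tilde q}(J)$ are false, and the claim follows.

\emph{Step 3: averaging.} Choose $O$ uniformly at random. Then $O\phi(m(J))$ is uniform on $\Sp^n$, so a point $x^*$ as in Step 2 exists with probability at least $cVw$. There are $(2/w)^n$ dyadic cubes of width $w$. Summing over the admissible widths, we find that the expected number of split cubes is at least
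\[
c\,Vd^{(n-1)/2}\sum_{L/\Lambda\le t\le\Lambda^{-1/2}}\Lambda t^{3-n}\ \ge\ c\,Vd^{(n-1)/2}\,\Phi(\Lambda)\ \ge\ cS .
\]
Some fixed $O$ attains this bound.
\end{proof}

\end{document}
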